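\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}

\begin{document}

\title[A short proof of decoupling for AD-regular sets]{A short proof of improved decoupling for AD-regular sets on the parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demeter and Fu showed that for $p>6$, the decoupling exponent of the parabola drops when the arcs form an AD-regular collection of dimension less than one. We deduce their theorem from classical $L^6$ decoupling and a single count of additive quadruples. The count is proved in full from two textbook results in additive combinatorics. No wave packets, tube incidence theorems or new induction on scales are needed.
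\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following families of intervals.

\begin{definition}
Let $\alpha\in(0,1)$ and $R,C_{AD}\ge 1$. A nonempty family $\I$ of disjoint subintervals of $[-1,1]$, each of length $1/R$, is $(\alpha,R,C_{AD})$-AD regular if
\begin{equation}\label{AD}
C_{AD}^{-1}(|J|R)^\alpha\le \#\{I\in\I:\;I\subset J\}\le C_{AD}(|J|R)^\alpha
\end{equation}
whenever the interval $J$ has its center in $\bigcup_{I\in\I}I$ and $2/R\le |J|\le 4$.
\end{definition}

When the intervals have length $R^{-1/2}$, let $\Theta(\I)$ consist of the caps
$$\theta=\{(x,x^2+t):\;x\in I,\;|t|\le 1/R\},\qquad I\in\I,$$
and let $\widehat{F_\theta}=\widehat F1_\theta$. We give a new proof of the main result of \cite{DF}.

\begin{theorem}[Demeter--Fu]\label{main}
Let $0<\alpha<1$ and $6<p<\infty$. There is $c_{p,\alpha}>0$, depending only on $p$ and $\alpha$, with the following property. If $\I$ is $(\alpha,R^{1/2},C_{AD})$-AD regular and the spectrum of $F:\R^2\to\C$ lies in the union of the caps in $\Theta(\I)$, then for all $\epsilon>0$
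$$\|F\|_{L^p(\R^2)}\lesssim_{\epsilon,C_{AD},p,\alpha}R^\epsilon(\#\Theta(\I))^{\frac12-\frac3p-c_{p,\alpha}}\Big(\sum_{\theta\in\Theta(\I)}\|F_\theta\|_{L^p(\R^2)}^2\Big)^{1/2}.$$
\end{theorem}

With $c_{p,\alpha}=0$ the inequality needs no regularity, and follows from the $L^6$ decoupling theorem of Bourgain and Demeter \cite{BD}. We take that theorem as known, and the task is to produce the gain. For Cantor sets with good decoupling properties on the line, a gain was found earlier in \cite{Cantor}.

The proof in \cite{DF} pigeonholes wave packets at about $\log\log R$ scales and applies the Szemer\'edi--Trotter-type theorems of \cite{DW} and \cite{DO} at these scales. An optimization in three ranges of $\alpha$ leads to a bilinear inequality, which is then inserted into the bootstrapping scheme of \cite{BD}. Sharp estimates for two related problems have since been obtained by Altaf and Maldague \cite{AM} (square functions) and by Zhao and Zhao \cite{ZZ} (Frostman measures). Both use multiscale arguments built on Furstenberg-type incidence theorems.

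Our argument works at one intermediate scale and treats all $\alpha$ together. Put
$$\delta=R^{-1/2},\qquad \rho=\delta^{1/2},\qquad N=\delta^{-\alpha},\qquad M=\rho^{-\alpha}=N^{1/2}.$$
Let $A$ be the set of centers of the intervals in $\I$. It is $\delta$-separated, and $\#A\sim N$. An \emph{$h$-cell} is an interval $[kh,(k+1)h)$ with $k\in\Z$. Let $\J$ be the family of $\rho$-cells that meet $A$, and let $\mu$ be the measure that spreads mass $1/M$ uniformly over each $J\in\J$.

Fix $\Lambda\ge1$. For $c\in\R$ and $s>0$, let $Q_s(c)$ be the number of $(a,b,a',b')\in A^4$ such that $|a-b|\ge s$ and
\begin{equation}\label{system}
\begin{gathered}
|a+b-a'-b'|\le\Lambda\rho,\\
|(a-c)^2+(b-c)^2-(a'-c)^2-(b'-c)^2|\le\Lambda\delta.
\end{gathered}
\end{equation}

\begin{theorem}[Counting quadruples]\label{count}
There is $\eta\in(0,1)$, depending only on $\alpha$, such that for $2\rho\le s\le 1$
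$$\int Q_s(c)\,d\mu(c)\lesssim_{\alpha,C_{AD},\Lambda}s^{-13}M^{5-\eta}.$$
\end{theorem}

To derive Theorem \ref{main}, we write $|F|^q=|F|^4|F|^{q-4}$ for a large even $q$. We localize the second factor in frequency to one $J\in\J$, and expand the first. Only the quadruples satisfying \eqref{system} for $c\in J$ survive integration. Bounding each of them by H\"older's inequality loses $M^{12/q}$, which is less than the gain $M^\eta$ if $q$ is large. The other values of $p$ follow by interpolation.

After linearization, \eqref{system} becomes an additive energy on the line. For bounded measurable $Y,Z\subset\R$ and $r\in\R$ define
$$E_r(Z,Y)=|\{(z,y,y')\in Z\times Y\times Y:\;z+r(y-y')\in Z\}|,$$
where $|\cdot|$ is Lebesgue measure. Theorem \ref{count} comes from the following improvement of the trivial bound $E_r(X,X)\le|X|^3$.

\begin{theorem}[Energy of dilates]\label{energy}
For each $\alpha\in(0,1)$ there is $\eta\in(0,1)$ such that the following holds. Let $X$ be a finite union of $1$-cells and let $\nu$ be a Borel measure on $[-1,1]$. Assume that
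$$|X\cap I|\le C_0|I|^\alpha\quad\text{and}\quad\nu(I)\le|I|^\alpha$$
for all intervals $I$. Then
$$\int E_r(X,X)\,d\nu(r)\lesssim_{\alpha,C_0}|X|^{3-\eta}.$$
\end{theorem}

Theorem \ref{energy} is a form of Bourgain's discretized sum-product theorem \cite{Bo}, and is not new. Since it is the source of the gain, we prove it here. The proof adapts the method of O'Regan, Shmerkin and Wang \cite{OSW}, which builds on work of Edgar and Miller \cite{EM}. It quotes only the Pl\"unnecke--Ruzsa inequality and the Balog--Szemer\'edi--Gowers theorem.

What this note adds is the direct reduction of Theorem \ref{main} to Theorem \ref{energy}. The use of an even power of a frequency piece as a weight with thin spectrum comes from the decoupling versions \cite{Li}, \cite{GLYZ} of Wooley's efficient congruencing, and also appears in \cite{Cantor}. The link between sum-product theory and fractal subsets of the parabola was exploited by Orponen \cite{Or}.

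We obtain Theorem \ref{main} exactly as stated in \cite{DF}, but our value of $c_{p,\alpha}$ is much smaller than the one their proof gives. Theorem \ref{energy} is proved in Sections \ref{sec:prelim} and \ref{sec:energy}. Sections \ref{sec:count} and \ref{sec:main} use only its statement, and may be read first.

\section{Preliminaries for the proof of Theorem \ref{energy}}\label{sec:prelim}

We write $rY=\{ry:\;y\in Y\}$. Fourier inversion gives, for $r\ne0$,
\begin{equation}\label{fourier}
E_r(Z,Y)=\int|\widehat{1_Z}(t)|^2|\widehat{1_Y}(rt)|^2\,dt=r^{-2}\|1_Z*1_{rY}\|_2^2.
\end{equation}
In particular, $E_r(Z,Y)$ is continuous in $r\neq 0$. Cauchy--Schwarz, applied to each of the two expressions, shows that
\begin{equation}\label{CS1}
E_r(Z,Y)\le|r|^{-1/2}E_1(Z,Z)^{1/2}E_1(Y,Y)^{1/2},
\end{equation}
\begin{equation}\label{CS2}
E_r(Y,Y)\ge\frac{|Y|^4}{|Y+rY|}.
\end{equation}

\subsection{Two tools from additive combinatorics}
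The Pl\"unnecke--Ruzsa inequality \cite{Ru} states that
\begin{equation}\label{PR}
|U|^{k-1}|V_1+\dots+V_k|\le\prod_{i=1}^k|U+V_i|
\end{equation}
for the cardinalities of nonempty finite subsets of an abelian group. We use it for the Lebesgue measures of finite unions of bounded intervals. To pass to this case, replace each set by the points of $\epsilon\Z$ within distance $\epsilon$ of it, multiply by $\epsilon^k$, and let $\epsilon\to0$.

The Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV} states the following. If a finite set $D\subset\Z$ contains at least $(\#D)^3/K$ solutions of $d_1+d_2=d_3+d_4$, where $K\ge2$, then some $D'\subset D$ satisfies $\#D'\ge K^{-C}\#D$ and $\#(D'-D')\le K^C\#D$. Here $C$ is absolute.

For $V=D+[0,1)$, the function $1_V*1_V$ is a translate of the linear interpolant of the sequence $1_D*1_D$. By convexity, $E_1(V,V)$ is at most the number of solutions above. Hence there is an absolute $C_1\ge1$ with this property: if $V$ is a union of at most $n$ $1$-cells and $E_1(V,V)\ge n^3/K$ (so that $|V|\ge n/K$), then $V$ contains a union of $1$-cells $Y$ with
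\begin{equation}\label{BSG}
|Y|\ge K^{-C_1}n,\qquad|Y-Y|\le K^{C_1}n.
\end{equation}

\subsection{Expansion under sums and products}
For a compact set $S$ with $\{0,1\}\subset S\subset[0,1]$, let
$$S_0=S,\qquad S_{j+1}=\{x+y,\;x-y,\;xy:\;x,y\in S_j\}.$$
These compact sets increase with $j$. The set $S_j$ contains all integers in $[-j,j]$, and lies in $[-B_j,B_j]$, where $B_j=2^{2^j}$. The next lemma and the idea of its proof are taken from \cite[Theorem 1.1]{OSW}.

\begin{lemma}[Expansion]\label{expand}
Let $\beta>0$. Assume $S$ carries a probability measure $\sigma$ with $\sigma(I)\le2|I|^\beta$ for all intervals $I$. Then $|S_j|\gtrsim_\beta1$ for some $j\lesssim_\beta1$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $\beta$. We have
\begin{align*}
\int_{-1}^1|\widehat\sigma(vt)|^2dv&\lesssim\int_\R e^{-\pi v^2}|\widehat\sigma(vt)|^2dv\\
&=\iint e^{-\pi t^2(x-y)^2}d\sigma(x)d\sigma(y)\lesssim(1+|t|)^{-\beta}.
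\end{align*}
Let $k=\lceil2/\beta\rceil$. By Fubini, $\int\prod_{i=1}^k|\widehat\sigma(v_it)|^2dt\lesssim1$ for some $v\in[-1,1]^k$. Thus the image of $\sigma^{\otimes k}$ under $x\mapsto v\cdot x$ has a density with $L^2$ norm $O(1)$. By Cauchy--Schwarz, the following holds with $j=0$:
\begin{equation}\label{descent}
\Sigma=v_1S_j+\dots+v_kS_j\quad\text{has measure}\quad|\Sigma|\gtrsim1.
\end{equation}
If \eqref{descent} holds with $k=1$ and $j\lesssim1$, we are done. So it suffices to show that when $k\ge2$, one summand can be removed at the cost of a bounded increase in $j$.

The $T^k$ translates $\Sigma+3B_j\,v\cdot m$, with $m\in\{1,\dots,T\}^k$, lie in an interval of length $8kB_jT$. Since $k\ge2$, two of them intersect if $T$ is a large enough constant. This produces $x,x'\in S_j^k$ and $m\ne m'$ such that
$$w=x-x'+3B_j(m-m')\quad\text{satisfies}\quad v\cdot w=0.$$
The coordinates of $w$ lie in some $S_{j'}$ with $j\le j'\lesssim1$. One of them, say $w_k$, has absolute value at least $1$. For each $y\in S_j^k$,
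$$w_k\,(v\cdot y)=v\cdot(w_ky-y_kw)=\sum_{i<k}v_i(w_ky_i-y_kw_i).$$
Therefore $v_1S_{j'+2}+\dots+v_{k-1}S_{j'+2}$ contains $w_k\Sigma$, which has measure at least $|\Sigma|$.
\end{proof}

\section{Proof of Theorem \ref{energy}}\label{sec:energy}

Let $X,\nu$ be as in the theorem and write $n=|X|$. In this section, constants implicit in $\lesssim$ may depend on $\alpha$ and $C_0$, while all exponents depend only on $\alpha$. We first treat pieces of $X$ with small difference sets.

\begin{proposition}\label{structured}
There is $C_2=C_2(\alpha)\ge1$ such that the following holds. Let $L\ge2$, and let $Y,Z\subset X$ be unions of $1$-cells with
$$|Y|,|Z|\ge n/L,\qquad|Y-Y|,|Z-Z|\le Ln.$$
If the compact set
$$G=\{r:\;1/L\le|r|\le1,\;E_r(Z,Y)\ge n^3/L\}$$
satisfies $\nu(G)\ge1/L$, then $n\lesssim L^{C_2}$.
\end{proposition}

\begin{proof}
Let $\kappa(u)=|Y+uY|/|Y|$. Then $\kappa(-1)\le L^2$, and
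\begin{equation}\label{rules}
\kappa(uv)\le\kappa(u)\kappa(v),\quad\kappa(u+v)\le\kappa(1)\kappa(u)\kappa(v),\quad\kappa(1/u)=\frac{\kappa(u)}{|u|}.
\end{equation}
The first rule is trivial for $u=0$, and otherwise is \eqref{PR} with $U=uY$ and summands $Y,uvY$. The second follows from \eqref{PR} with $U=Y$ and summands $Y,uY,vY$. The third holds for $u\ne0$ by scaling. Note that $\kappa(1)\le\kappa(-1)^2\le L^4$.

\medskip
\noindent Step 1. $\kappa$ is small on ratios of elements of $G$.

Let $r\in G$. Fixing suitable $z$ and $y'$ in the definition of $E_r(Z,Y)$, we find $t\in\R$ with $|\{y\in Y:\;t+ry\in Z\}|\ge n/L$. So $W=Z\cap(t+rY)$ has measure at least $n/L^2$. By \eqref{PR} with $U=-W$,
$$|Z+rY|\le\frac{|Z-W|\,|rY-W|}{|W|}\le\frac{|Z-Z|\,|Y-Y|}{|W|}\le L^4n.$$
By \eqref{PR} with $U=Z$, it follows that for all $r,r'\in G$
\begin{equation}\label{ratios}
\kappa(r/r')=\frac{|r'Y+rY|}{|r'|\,|Y|}\le\frac{(L^4n)^2}{|r'|\,|Y|\,|Z|}\le L^{11}.
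\end{equation}

\medskip
\noindent Step 2. $\kappa$ is small on a set of measure $\gtrsim1$.

Let $\lambda$ be the supremum of $\nu(G\cap I)/|I|^{\alpha/2}$ over all intervals $I$. Then $\frac1{2L}\le\lambda\le2$. Choose $I_0=[r_1,r_2]$ for which the ratio is at least $\lambda/2$. After shrinking $I_0$, we may assume $r_1,r_2\in G$. Since $\nu(I_0)\le|I_0|^\alpha$, we have $|I_0|\ge(4L)^{-2/\alpha}$. The affine map
$$r\mapsto\frac{r-r_1}{r_2-r_1}=\frac{r/r_1-1}{r_2/r_1-1}$$
sends $G\cap I_0$ to a compact set $S$ with $\{0,1\}\subset S\subset[0,1]$. It sends the normalized restriction of $\nu$ to a probability measure $\sigma$ on $S$, and $\sigma(I)\le2|I|^{\alpha/2}$ for all $I$, by the choice of $I_0$.

Lemma \ref{expand} provides $j\lesssim_\alpha1$ with $|S_j|\gtrsim1$. Since $|r_2/r_1-1|\ge|I_0|$, \eqref{rules} and \eqref{ratios} give $\kappa\le L^{O_\alpha(1)}$ on $S$. By \eqref{rules} again, $\kappa\le L^{O_\alpha(1)}$ on $S_j$.

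\medskip
\noindent Step 3. Averaging with respect to Lebesgue measure.

By \eqref{CS2} and Step 2,
$$\int_{-B_j}^{B_j}E_r(Y,Y)\,dr\gtrsim L^{-O_\alpha(1)}n^3.$$
On the other hand, for fixed $z$ and $y\ne y'$, the hypothesis on $X$ gives
$$|\{r\in[-B_j,B_j]:\;z+r(y-y')\in Y\}|\lesssim|y-y'|^{\alpha-1}.$$
Hence the same integral is
$$\lesssim n\int_Y\int_Y|y-y'|^{\alpha-1}dy\,dy'\le n^2\int_{|u|\le n/2}|u|^{\alpha-1}du\lesssim n^{2+\alpha}.$$
We conclude that $n^{1-\alpha}\lesssim L^{O_\alpha(1)}$. This suffices, as $\alpha<1$.
\end{proof}

We now prove Theorem \ref{energy}. Set $K=n^{1/(10C_1C_2)}$ and $L=K^{5C_1}$, so that $L^{C_2}=n^{1/2}$. The theorem is trivial for bounded $n$. We may therefore assume that $K\ge2$ and that the conclusion of Proposition \ref{structured} fails.

Remove from $X$ sets satisfying \eqref{BSG}, one at a time, for as long as the remaining set $V$ has $E_1(V,V)\ge n^3/K$. This yields a partition $X=X_0\cup X_1\cup\dots\cup X_m$ with $m\le K^{C_1}$, where $E_1(X_0,X_0)\le n^3/K$ and $X_1,\dots,X_m$ satisfy \eqref{BSG}. By \eqref{fourier}, Cauchy--Schwarz and \eqref{CS1},
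\begin{align*}
E_r(X,X)&\lesssim E_r(X_0,X)+E_r(X\setminus X_0,X_0)+m^2\sum_{i,l=1}^mE_r(X_i,X_l)\\
&\lesssim(K|r|)^{-1/2}n^3+m^2\sum_{i,l=1}^mE_r(X_i,X_l).
\end{align*}
For each pair $(Z,Y)=(X_i,X_l)$ in the sum, Proposition \ref{structured} forces $\nu(G)<1/L$. Thus
$$\int_{|r|\ge1/L}E_r(X_i,X_l)\,d\nu(r)\lesssim n^3/L.$$
We use these estimates for $|r|\ge K^{-1/2}$, and $E_r(X,X)\le n^3$ for the other $r$. The result is
$$\int E_r(X,X)\,d\nu(r)\lesssim n^3\big(K^{-\alpha/2}+K^{-1/4}+K^{4C_1}L^{-1}\big)\lesssim n^3K^{-\alpha/4}.$$
This is Theorem \ref{energy} with $\eta=\alpha/(40C_1C_2)$. \qed

\section{Proof of Theorem \ref{count}}\label{sec:count}

Let $\eta$ be the exponent in Theorem \ref{energy}. Implicit constants may now depend on $\alpha$, $C_{AD}$ and $\Lambda$. Regularity will be used in the form
\begin{equation}\label{cover}
\#\{h\text{-cells meeting }A\cap I\}\lesssim(|I|/h)^\alpha,\qquad\delta\le h\le|I|,
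\end{equation}
where $I$ is any interval. This is clear if $h>1$. If $h\le1$, the lower bound in \eqref{AD} puts $\gtrsim(h/\delta)^\alpha$ points of $A$ in the concentric triple of each such cell. The triples have bounded overlap and lie in an interval of length $5|I|$, which contains $\lesssim(|I|/\delta)^\alpha$ points of $A$ by the upper bound in \eqref{AD}. This proves \eqref{cover}. It follows that $\#\J\lesssim M$, and that $\mu(I)\lesssim|I|^\alpha$ for all intervals $I$. (For $|I|<\rho$, use that $\mu$ has density at most $\rho^{\alpha-1}$.)

\medskip
\noindent Step 1. Linearization.

Let $c$ be in the support of $\mu$, so $|c|\le2$. Consider a quadruple counted by $Q_s(c)$. Let $a_0,b_0$ be the left endpoints of the $\rho$-cells containing $a,b$. By exchanging $a$ with $b$ and $a'$ with $b'$ if necessary, we may assume at the cost of a factor $4$ that
\begin{equation}\label{order}
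|b_0-c|\le|a_0-c|
\end{equation}
and $(a-b)(a'-b')\ge0$. Note that $|a_0-b_0|\ge s/2$, and so $|a_0-c|\ge s/4$.

We argue as in the C\'ordoba--Fefferman $L^4$ estimate. By \eqref{system}, both $a+b-a'-b'$ and $a^2+b^2-a'^2-b'^2$ are $O(\rho)$. As $(a-b)^2=2(a^2+b^2)-(a+b)^2$, we get $(a-b)^2-(a'-b')^2=O(\rho)$, and hence $(a-b)-(a'-b')=O(\rho/s)$. Consequently,
\begin{equation}\label{close}
a,a'=a_0+O(\rho/s),\qquad b,b'=b_0+O(\rho/s).
\end{equation}
Therefore
$$(a-c)^2-(a'-c)^2=2(a-a')(a_0-c)+O(\delta/s^2),$$
and similarly for $b,b'$. Dividing the second inequality in \eqref{system} by $2|a_0-c|$, we obtain
\begin{equation}\label{linear}
|a-a'+r(c)(b-b')|\le\Delta,\qquad r(c)=\frac{b_0-c}{a_0-c}\in[-1,1],
\end{equation}
where $\Delta=C\delta/s^3$ for a suitable constant $C\ge1$.

\medskip
\noindent Step 2. Comparison with the energy.

Fix one of the $O(M^2)$ possible pairs $(a_0,b_0)$. Let $A'$ be the part of $A$ in the two intervals described by \eqref{close}. Let $X$ be the union of the $1$-cells that meet $\Delta^{-1}A'+[-4,4]$. This set does not depend on $c$. By \eqref{cover} with $h=\Delta$, we have $|X\cap I|\lesssim|I|^\alpha$ for all intervals $I$, and
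$$|X|\lesssim\Big(1+\frac\rho{s\Delta}\Big)^\alpha\lesssim M.$$
If a quadruple in $(A')^4$ satisfies \eqref{linear}, then the cube $\Delta^{-1}(a,b,b')+[-1,1]^3$ lies in the set whose measure defines $E_{r(c)}(X,X)$. A point of this cube determines each of $a,b,a',b'$ up to $O(\Delta)$, so it arises from $\lesssim(\Delta/\delta)^4\lesssim s^{-12}$ quadruples. Thus the pair $(a_0,b_0)$ contributes
$$\lesssim s^{-12}E_{r(c)}(X,X)$$
to $Q_s(c)$.

\medskip
\noindent Step 3. Averaging over $c$.

Restrict $\mu$ to the half-line of those $c$ satisfying \eqref{order}, and let $\nu$ be its image under $c\mapsto r(c)$. For $c,c'\in[-2,2]$ in this half-line,
$$|r(c)-r(c')|=\frac{|a_0-b_0|\,|c-c'|}{|a_0-c|\,|a_0-c'|}\gtrsim s|c-c'|.$$
Hence $\nu(I)\lesssim s^{-1}|I|^\alpha$ for all $I$. Theorem \ref{energy}, applied to a constant multiple of $s\nu$, gives
$$\int E_r(X,X)\,d\nu(r)\lesssim s^{-1}M^{3-\eta}.$$
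Multiplying by $s^{-12}$ and summing over $(a_0,b_0)$ completes the proof. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

We may assume that $R$ is large. We write $U\lessapprox V$ if $U\lesssim_\epsilon R^\epsilon V$ for all $\epsilon>0$. For $a\in A$ let
$$P_a=\{\xi\in\R^2:\;|\xi_1-a|\le3\delta,\;|\xi_2-2a\xi_1+a^2|\le3\delta^2\}.$$
The Bourgain--Demeter theorem \cite[Theorem 1.1]{BD}, in its standard form for parallelograms, says that
$$\Big\|\sum_{a\in A}f_a\Big\|_6\lessapprox\Big(\sum_{a\in A}\|f_a\|_6^2\Big)^{1/2}$$
whenever each $f_a$ has spectrum in $P_a$. It requires only that $A\subset[-1,1]$ be $\delta$-separated.

Fix a smooth $\chi$ equal to $1$ on $[-2,2]^2$ and supported in $[-3,3]^2$, and let
$$\widehat{\phi_a}(\xi)=\chi\Big(\frac{\xi_1-a}\delta,\frac{\xi_2-2a\xi_1+a^2}{\delta^2}\Big).$$
Then $\|\phi_a\|_1\lesssim1$, and $\phi_a*F_\theta=F_\theta$ for the cap $\theta$ above $a$. For $B\subset A$, $6\le p\le\infty$ and arbitrary $g_a\in L^p(\R^2)$, we have
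\begin{equation}\label{base}
\Big\|\sum_{a\in B}\phi_a*g_a\Big\|_p\lessapprox(\#B)^{\frac12-\frac3p}\Big(\sum_{a\in B}\|g_a\|_p^2\Big)^{1/2}.
\end{equation}
Indeed, $p=6$ is the theorem just quoted and $p=\infty$ is Cauchy--Schwarz. The other cases follow by Riesz--Thorin interpolation for the spaces $\ell^2(L^p)$.

We first improve \eqref{base} for one exponent, with the maximum of the norms on the right. Let $q$ be the least even integer with $q\ge48/\eta$, and let $\gamma=\alpha\eta/(104q)$. Both depend only on $\alpha$.

\begin{proposition}[Gain at one large exponent]\label{large}
We have
$$\Big\|\sum_{a\in A}\phi_a*g_a\Big\|_q\lessapprox N^{1-\frac3q-2\gamma}\max_{a\in A}\|g_a\|_q.$$
\end{proposition}

\begin{proof}
Assume the maximum is $1$. Write $f_a=\phi_a*g_a$, $f=\sum_{a\in A}f_a$, and $f_H=\sum_{a\in A\cap H}f_a$ for an interval $H$. By \eqref{base} and \eqref{cover},
\begin{equation}\label{pieces}
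\|f\|_q\lessapprox N^{1-\frac3q},\qquad\|f_H\|_q\lessapprox(|H|^\alpha N)^{1-\frac3q}\quad\text{if }|H|\ge\delta.
\end{equation}
Let $s=M^{-\eta/26}$, so that $2\rho\le s\le1$. Split $f^2=\Phi_{\near}+\Phi_{\far}$, where $\Phi_{\near}$ is the sum of $f_Hf_{H'}$ over the pairs of equal or adjacent $s$-cells. Then $\Phi_{\far}$ is the sum of $f_af_b$ over a set of pairs with $|a-b|\ge s$, and
$$\int|f|^q\lesssim\int|\Phi_{\near}|^2|f|^{q-4}+\int|\Phi_{\far}|^2|f|^{q-4}.$$

\medskip
\noindent Step 1. The near part.

Only $O(s^{-\alpha})$ of the $s$-cells meet $A$. Since $q\ge12$, \eqref{pieces} gives
$$\|\Phi_{\near}\|_{q/2}\lessapprox s^{-\alpha}(s^\alpha N)^{2-\frac6q}\le s^{\alpha/2}N^{2-\frac6q}.$$
By H\"older's inequality,
\begin{equation}\label{nearbound}
\int|\Phi_{\near}|^2|f|^{q-4}\le\|\Phi_{\near}\|_{q/2}^2\|f\|_q^{q-4}\lessapprox s^\alpha N^{q-3}.
\end{equation}

\medskip
\noindent Step 2. The far part.

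Since $\#\J\lesssim M$, we have pointwise
\begin{equation}\label{localize}
|f|^{q-4}\lesssim M^{q-5}\sum_{J\in\J}|f_J|^{q-4}.
\end{equation}
Fix $J\in\J$ and any $c\in J$. The integral $\int|\Phi_{\far}|^2|f_J|^{q-4}$ is a sum of terms
\begin{equation}\label{term}
\int f_af_b\,\overline{f_{a'}f_{b'}}\,(f_J\overline{f_J})^{\frac q2-2},\qquad|a-b|\ge s.
\end{equation}
If such a term is nonzero, one can choose a point in the spectrum of each of its $q$ factors (taken without conjugation) so that the $q/2$ points from the unconjugated factors have the same sum as the other $q/2$. This relation is preserved by the affine map
$$\xi\mapsto(\xi_1-c,\;\xi_2-2c\xi_1+c^2).$$
The map sends each $P_a$ into the $O(\delta)$-neighborhood of $(a-c,(a-c)^2)$. In particular, it sends the spectrum of $f_J$ to points of the form $(O(\rho),O(\delta))$. So \eqref{term} vanishes unless \eqref{system} holds with some fixed $\Lambda=O(q)$. Recall that $\eta$ does not depend on $\Lambda$.

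There are thus at most $Q_s(c)$ nonzero terms. By H\"older's inequality and \eqref{pieces}, each has absolute value
$$\lesssim\|f_J\|_q^{q-4}\lessapprox M^{(1-\frac3q)(q-4)}=M^{q-7+\frac{12}q}.$$
Averaging over $c\in J$, we find
$$\int|\Phi_{\far}|^2|f_J|^{q-4}\lessapprox M^{q-6+\frac{12}q}\int_JQ_s\,d\mu.$$
Now \eqref{localize}, Theorem \ref{count} and $M^2=N$ yield
\begin{equation}\label{farbound}
\int|\Phi_{\far}|^2|f|^{q-4}\lessapprox M^{2q-11+\frac{12}q}\,s^{-13}M^{5-\eta}=s^{-13}M^{\frac{12}q-\eta}N^{q-3}.
\end{equation}
By the choice of $s$ and $q$,
$$s^{-13}M^{\frac{12}q-\eta}\le M^{-\eta/4}\le s^\alpha=N^{-2\gamma q}.$$
The proposition follows by adding \eqref{nearbound} and \eqref{farbound}.
\end{proof}

To finish, assume $\sum_{a\in A}\|g_a\|_q^2=1$ and let $B=\{a\in A:\;\|g_a\|_q>N^{\gamma-\frac12}\}$. Then $\#B\le N^{1-2\gamma}$. Apply \eqref{base} to the terms in $B$, and Proposition \ref{large} to the others. This gives
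$$\Big\|\sum_{a\in A}\phi_a*g_a\Big\|_q\lessapprox N^{(1-2\gamma)(\frac12-\frac3q)}+N^{\frac12-\frac3q-\gamma}\lesssim N^{\frac12-\frac3q-\frac\gamma2}.$$
Interpolate this $\ell^2(L^q)\to L^q$ bound with \eqref{base} for $B=A$, using the endpoint $6$ if $p<q$ and the endpoint $\infty$ if $p>q$. For every $6<p<\infty$ we get
$$\Big\|\sum_{a\in A}\phi_a*g_a\Big\|_p\lessapprox N^{\frac12-\frac3p-c_{p,\alpha}}\Big(\sum_{a\in A}\|g_a\|_p^2\Big)^{1/2},$$
where
$$c_{p,\alpha}=\frac\gamma2\min\Big(\frac{1/6-1/p}{1/6-1/q},\;\frac qp\Big)>0.$$
This number does not depend on $C_{AD}$. Since $N\sim\#\Theta(\I)$, Theorem \ref{main} follows on taking $g_a=F_\theta$, with $\theta$ the cap above $a$. \qed

\begin{remark}
The appearance of a sum-product theorem is natural. On the complex parabola $\{(z,z^2):\;z\in\C\}$, the caps above $[-1,1]$ form a regular collection of half the full dimension. The usual exponential sum shows that the exponent $\frac12-\frac3p$ cannot be improved for them. A proof of Theorem \ref{main} must therefore distinguish $\R$ from $\C$. As in \cite{OSW}, this happens in Lemma \ref{expand}, where $T^2$ translates of a set of measure $\gtrsim 1$ cannot be disjoint inside a ball of radius $O(T)$ once $T$ is large.
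\end{remark}

\begin{thebibliography}{CDG+}

\bibitem[AM]{AM} I. Altaf and D. Maldague, \emph{Sharp $L^{2+2/s}$ square function estimates for the parabola with $s$-dimensional fractal directions}, arXiv:2612.41328.

\bibitem[Bou]{Bo} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. 112 (2010), 193--236.

\bibitem[BD]{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

\bibitem[CDG+]{Cantor} A. Chang, J. de Dios Pont, R. Greenfeld, A. Jamneshan, Z. K. Li and J. Madrid, \emph{Decoupling for fractal subsets of the parabola}, Math. Z. 301 (2022); arXiv:2012.11458.

\bibitem[DF]{DF} C. Demeter and Y. Fu, \emph{Decoupling for AD-regular sets on the parabola}, arXiv:2605.24109.

\bibitem[DO]{DO} C. Demeter and W. O'Regan, \emph{Incidence estimates for quasi-product sets and applications}, arXiv:2511.15899.

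\bibitem[DW]{DW} C. Demeter and H. Wang, \emph{Szemer\'edi--Trotter bounds for tubes and applications}, Ars Inven. Anal. (2025).

\bibitem[EM]{EM} G. A. Edgar and C. Miller, \emph{Borel subrings of the reals}, Proc. Amer. Math. Soc. 131 (2003), 1121--1129.

\bibitem[GLYZ]{GLYZ} S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. 143 (2021).

\bibitem[Li]{Li} Z. K. Li, \emph{An $l^2$ decoupling interpretation of efficient congruencing: the parabola}, Rev. Mat. Iberoam. 37 (2021).

\bibitem[OSW]{OSW} W. O'Regan, P. Shmerkin and H. Wang, \emph{Simple proofs of discretised projection theorems}, arXiv:2511.21656.

\bibitem[Orp]{Or} T. Orponen, \emph{Additive properties of fractal sets on the parabola}, Ann. Fenn. Math. 48 (2023); arXiv:2205.02770.

\bibitem[Ruz]{Ru} I. Z. Ruzsa, \emph{An application of graph theory to additive number theory}, Scientia Ser. A 3 (1989), 97--109.

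\bibitem[TV]{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem[ZZ]{ZZ} Y. Zhao and Y. Zhao, \emph{Sharp $L^6$ Fourier estimates for Frostman measures on planar curves}, arXiv:2612.20912.

\end{thebibliography}

\end{document}
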